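\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title{Exact asymptotics for radial Fourier inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact asymptotics as $d\to\infty$, including the leading coefficient, of the best constant in $\|f\|_2^2\le w\|f\|_1\|\hat f\|_1$ for radial functions on $\R^d$. This closes a gap of order $d^{5/2}$ in a theorem of Edwin. We do the same with $L^p$ in place of $L^2$, for every $1<p<\infty$, and deduce the exponential rate in the radial definite-set uncertainty principle.
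\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sign uncertainty principle of Bourgain, Clozel and Kahane \cite{BCK}, and its counterpart due to Cohn and Gon\c calves \cite{CG}, are now understood to leading order in high dimensions. Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$. Let $\mathbf A_\pm(d)$ be the infimum of the radii $r$ for which some non-zero $f\in L^1(\R^d;\R)$, with $\hat f=\pm f$ and $f(0)=0$, is non-negative on $\{|x|\ge r\}$. OpenAI \cite[Chapter 1, Theorem 1.2]{OpenAI} proved that
\begin{equation}\label{sign}
\lim_{d\to\infty}\frac{\mathbf A_\pm(d)}{\sqrt d}=\frac1\pi .
\end{equation}

An earlier lower bound of Edwin \cite{E1} rested on a norm inequality, which is the subject of this paper. Let $\mathcal H^d$ be the space of $f$ with $f,\hat f\in L^1(\R^d;\R)$, always taken continuous, and let $\mathcal H^d_{\rad}$ consist of its radial members. Put
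\[
w_d^{\rad}=\sup_{f\in\mathcal H^d_{\rad}\setminus\{0\}}\frac{\|f\|_2^2}{\|f\|_1\|\hat f\|_1},
\]
and let $w_d$ be the same supremum over $\mathcal H^d\setminus\{0\}$. It is shown in \cite{E1} that $w_d\le(2/e)^{d/2}$. In the radial case, Edwin \cite[Theorem 1.4]{E2} later found the exponential rate:
\begin{equation}\label{edwin}
c\,d^{-2}\gamma^d\le w_d^{\rad}\le C\,d^{1/2}\gamma^d,\qquad \gamma=\sqrt2\,e^{-2G/\pi}\approx0.7893,
\end{equation}
where $G$ is Catalan's constant. Neither power of $d$ in \eqref{edwin} is the true one. To state the correct asymptotics we use the smooth, even, positive function
\[
\rho(t)=\frac1{t^2(1+t^2)}\Bigl(1-\frac{\pi t}{\sinh\pi t}\Bigr).
\]

\begin{theorem}\label{two}
As $d\to\infty$, we have $w_d^{\rad}\sim C_*\,d^{-1}\gamma^d$, where
\[
C_*=\pi^3\sqrt{\frac2{\pi-2}}\,\exp\Bigl(-\int_\R\frac{\log\rho(t)}{\cosh\pi t}\dd t\Bigr)\approx36.87 .
\]
\end{theorem}

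We claim no rate of convergence, and the convergence is slow: at $d=50$ the asymptotic expression is still about a third larger than the certified upper bound in \cite[Table 1]{E2}.

As observed in \cite{E2}, even the sharp $L^2$ inequality does not give the lower bound in \eqref{sign}, which suggests taking exponents closer to $1$. Our method covers all exponents. For $1<p<\infty$, put $\theta=1-1/p$ and
\[
W_d(p)=\sup_{f\in\mathcal H^d_{\rad}\setminus\{0\}}\frac{\|f\|_p}{\|f\|_1^{1-\theta}\|\hat f\|_1^{\theta}} .
\]
The powers are dictated by scaling, and $w_d^{\rad}=W_d(2)^2$. Define also
\[
\sigma=\frac{\pi}{\sin\pi\theta}-\frac1\theta,\qquad
P_\theta(t)=\frac{\sin\pi\theta\,\cosh\pi t}{\cosh^2\pi t-\cos^2\pi\theta}.
\]

\begin{theorem}\label{main}
Fix $1<p<\infty$. As $d\to\infty$, we have $W_d(p)\sim C_p\,d^{-1/2}\gamma_p^{\,d}$, where
\begin{align*}
\gamma_p&=\theta^{-\theta/2}\exp\Bigl(\frac12\int_0^\theta\log\tan\frac{\pi x}2\dd x\Bigr),\\
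C_p&=\frac{\pi^{3/2}}{4\sin\pi\theta}\,\theta^{-\theta-\frac12}(1-\theta)^{\frac{\theta-3}2}\sigma^{-\frac\theta2}
\exp\Bigl(-\frac12\int_\R P_\theta(t)\log\rho(t)\dd t\Bigr).
\end{align*}
\end{theorem}

Since $\int_0^{\pi/4}\log\tan x\dd x=-G$, we have $\gamma_2^2=\gamma$. Also $C_2^2=C_*$, so Theorem \ref{two} is the case $p=2$.

Letting $p\to1$ determines the exponential rate in the radial case of the definite-set problem \cite[Problem 1.5]{E2}. Let $\mathcal M^{\rad}_\pm(d)$ be the infimum of the Lebesgue measure of $\{f\le0\}$ over non-zero $f\in\mathcal H^d_{\rad}$ with $\hat f=\pm f$ and $f(0)=0$.

\begin{corollary}\label{definite}
For either sign, $\lim_{d\to\infty}\mathcal M^{\rad}_\pm(d)^{1/d}=\sqrt{2e/\pi}\approx1.3155$.
\end{corollary}

For comparison, \eqref{edwin} gives the lower bound $1/\gamma\approx1.2669$ for this limit.

Edwin also asks whether $w_d^{1/d}\to\gamma$, with no symmetry assumed. We have not been able to decide this. We can show that a counterexample would have to involve spherical harmonics of degree at least proportional to $d$. Let $\Pi_\ell$ be the orthogonal projection on $L^2(\R^d)$ which retains the spherical harmonics of degree at most $\ell$ in the angular variable.

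\begin{proposition}\label{angular}
There is an absolute constant $C$ such that, for all $d\ge6$, $\ell\ge0$ and $f\in\mathcal H^d$,
\[
\|\Pi_\ell f\|_2^2\le C\binom{d+\ell}{\ell}^2\gamma^d\,\|f\|_1\|\hat f\|_1 .
\]
In particular, the exponential rate remains $\gamma$ for functions of angular degree $o(d)$.
\end{proposition}

Our starting point is that of \cite{OpenAI} and \cite{E2}. The Mellin transform of $f$ is holomorphic in a strip, and its two boundary traces are Fourier transforms of functions with $L^1$ norms $\|f\|_1$ and $\|\hat f\|_1$, up to a ratio of Gamma functions. The upper bound in \eqref{edwin} uses only the size of these traces. For a near-extremiser, however, they must oscillate with a curved phase of size $d$, and this costs a factor $\sqrt d$ in each $L^1$ norm. We compute the cost exactly by stationary phase, as Girard \cite{Girard} and Baishanski and Hlavacek \cite{BH} did for powers of unimodular functions in the Wiener algebra. The resulting limit problem is solved by an outer function, following the classical duality method \cite[Chapter 8]{Duren}. On its own this leaves a factor $4/\pi$ between the upper and lower bounds for $W_d(p)$. We remove it by testing against a square wave, a familiar device in $L^1$ approximation, whose higher harmonics are shown in Lemma \ref{harmonics} to contribute nothing. For a related problem, the $L^1$ Nikolskii constant, exact asymptotics were recently obtained by Gorbachev \cite{Gorbachev}.

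Section \ref{prelim} collects the tools. The two halves of Theorem \ref{main} are proved in Sections \ref{upper} and \ref{lower}, and Section \ref{last} contains the proofs of Corollary \ref{definite} and Proposition \ref{angular}.

\section{Preliminaries}\label{prelim}

Throughout, $d\ge2$, $\lambda=d/2$ and $\Sigma=\{z:0<\Re z<1\}$. Powers and logarithms take their principal values. Implied constants never depend on $d$ or $f$. Dilations and scalar multiples allow us to prescribe $\|f\|_1$ and $\|\hat f\|_1$ independently, so
\[
W_d(p)=\sup_{f\in\mathcal B_d}\|f\|_p,\qquad
\mathcal B_d=\{f\in\mathcal H^d_{\rad}:\|f\|_1\le1,\ \|\hat f\|_1\le1\}.
\]

\subsection{The phase}
For $z=x+it\in\Sigma$, the number
\[
\tan\frac{\pi z}2=\frac{\sin\pi x+i\sinh\pi t}{\cos\pi x+\cosh\pi t}
\]
has positive real part. Hence
\[
L(z)=\int_0^z\log\tan\frac{\pi w}2\dd w,\qquad S(z)=L(z)-z\log z+z
\]
are holomorphic in $\Sigma$ and continuous on $\overline\Sigma$. Differentiation shows that $L(1-z)=L(z)$. We have
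\[
S''(\theta)=\sigma>0,\qquad e^{\lambda(S(\theta)-\theta)}=\gamma_p^{\,d}.
\]
The function $S'(z)=\log(z^{-1}\tan\frac{\pi z}2)$ is holomorphic across the imaginary axis, where
\begin{equation}\label{axis}
S'(it)=-a(t),\quad S(it)=-i\alpha(t),\quad\text{with}\quad a(t)=\log\Bigl(t\coth\frac{\pi t}2\Bigr),\quad\alpha(t)=\int_0^ta .
\end{equation}
The function $a$ is smooth and even, and
\begin{equation}\label{aprime}
a'(t)=\frac1t-\frac\pi{\sinh\pi t}=t(1+t^2)\rho(t)\asymp\min(t,t^{-1})\qquad(t>0).
\end{equation}
Integrating $S'$ horizontally gives $|\Re S(z)|\lesssim\log(2+|z|)$. Thus, for fixed $\lambda$, both $e^{\pm\lambda S}$ grow at most polynomially on $\overline\Sigma$.

We also need decay on vertical lines. Let $0<x<1$ and $x'=\pi^{-1}\sin\pi x<x$. For $t>0$, using $\sinh\pi t\ge\pi t$,
\[
\partial_t\Re S(x+it)=\arctan\frac tx-\arctan\frac{\sinh\pi t}{\sin\pi x}
\le-\int_{x'}^x\frac{t\dd y}{t^2+y^2}\le-\frac{(x-x')t}{1+t^2}.
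\]
Since $\Re S$ is even in $t$, it follows that
\begin{equation}\label{decay}
\Re S(x+it)\le S(x)-\frac12\Bigl(x-\frac{\sin\pi x}\pi\Bigr)\log(1+t^2)\qquad(t\in\R).
\end{equation}

\subsection{The Mellin transform}
We use the radial coordinate $u\in\R$ given by $\pi|x|^2=\lambda e^u$. Lebesgue measure becomes $V_\lambda e^{\lambda u}\dd u$, where
\[
V_\lambda=\lambda^\lambda/\Gamma(\lambda)\sim\sqrt{\lambda/2\pi}\;e^\lambda .
\]
For a bounded integrable radial function $f$, put $\phi_f(u)=V_\lambda e^{\lambda u}f(x)$. Then
\begin{equation}\label{norms}
\|f\|_1=\|\phi_f\|_{L^1(\R)},\qquad\|f\|_p=V_\lambda^{-\theta}\|e^{-\lambda\theta u}\phi_f\|_{L^p(\R)} .
\end{equation}
Define
\[
F_f(z)=\int_\R\phi_f(u)e^{-\lambda zu}\dd u,\qquad m_f(z)=e^{-\lambda S(z)}F_f(z).
\]
The integral converges absolutely for $0\le\Re z<1$. It is continuous there, holomorphic in $\Sigma$, and bounded on $0\le\Re z\le\frac12$.

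Let $\Gamma^*(w)=\Gamma(w)/(\sqrt{2\pi}\,w^{w-1/2}e^{-w})$, and set
\[
q(z)=\frac{z^{1/2}}{(1-z)^{1/2}},\qquad q_\lambda(z)=q(z)\,\frac{\Gamma^*(\lambda(1-z))}{\Gamma^*(\lambda z)} .
\]
Note that $q_\lambda(z)q_\lambda(1-z)=1$. By Stirling's formula, $q_\lambda\to q$ and $q_\lambda'\to q'$ locally uniformly on $\overline\Sigma\setminus\{0,1\}$. Stirling's formula and the simple pole of $\Gamma$ at $0$ also give $|\Gamma^*(w)|\asymp(1+|w|^{-1})^{1/2}$ and $|(\log\Gamma^*)'(w)|\lesssim|w|^{-1}$ for $\Re w\ge0$, $w\ne0$. So on $\overline\Sigma\setminus\{0,1\}$,
\begin{equation}\label{qbounds}
|q_\lambda(z)|\lesssim1+\frac1{|1-z|},\qquad
\Bigl|\frac{q_\lambda'(z)}{q_\lambda(z)}\Bigr|\lesssim\frac1{|z|}+\frac1{|1-z|}.
\end{equation}
In this notation the classical functional equation reads as follows.

\begin{lemma}\label{fe}
Let $f,g$ be bounded, integrable and radial. Then $g=\hat f$ almost everywhere if and only if
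\begin{equation}\label{reflect}
m_f(z)=q_\lambda(z)\,m_g(1-z)\qquad(z\in\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta_f(s)=\int f(x)e^{-\pi s|x|^2}\dd x$ for $s>0$, so that $\Theta_f(s)=s^{-\lambda}\Theta_{\hat f}(1/s)$. By uniqueness for the Laplace transform, $g=\hat f$ if and only if $\Theta_f(s)=s^{-\lambda}\Theta_g(1/s)$ for all $s$. Integrate against $s^{\lambda z-1}\dd s$, where $z\in\Sigma$. The integrals converge absolutely, so by uniqueness for the Mellin transform the condition is equivalent to
\[
\lambda^{-\lambda z}\Gamma(\lambda z)F_f(z)=\lambda^{-\lambda(1-z)}\Gamma(\lambda(1-z))F_g(1-z).
\]
The left side equals $\sqrt{2\pi/\lambda}\,z^{-1/2}\Gamma^*(\lambda z)e^{\lambda L(z)}m_f(z)$, and similarly for the right side. As $L(z)=L(1-z)$, this is \eqref{reflect}.
\end{proof}

\begin{lemma}\label{crude}
For $f\in\mathcal B_d$, the function $m_f$ extends continuously to $\overline\Sigma\setminus\{1\}$, and $|m_f(z)|\lesssim1+|1-z|^{-1}$ with an absolute constant.
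\end{lemma}

\begin{proof}
Use the definition of $m_f$ for $\Re z\le\frac12$, and \eqref{reflect} with \eqref{qbounds} for $\Re z\ge\frac12$. This gives the extension. It also shows that $\frac{1-z}{2-z}m_f(z)$ is bounded near $1$ and grows at most polynomially. We have $|m_f(it)|\le1$ and $|m_{\hat f}(it)|\le1$ by \eqref{axis} and \eqref{norms}. So $\frac{1-z}{2-z}m_f(z)$ is bounded by an absolute constant on $\partial\Sigma\setminus\{1\}$, and the Phragm\'en--Lindel\"of principle finishes the proof.
\end{proof}

\subsection{An oscillatory integral}
For $g\in L^1(\R)$, set
\[
I_\lambda g(u)=\int_\R g(t)e^{i\lambda(\alpha(t)-tu)}\dd t .
\]
By \eqref{axis} and Fubini's theorem,
\begin{equation}\label{pairing}
\int_\R m_f(it)g(t)\dd t=\int_\R\phi_f(u)I_\lambda g(u)\dd u .
\end{equation}
For $u>a(0)$ the phase is stationary at $t=\pm\tau(u)$, where $\tau$ is the inverse of $a|_{(0,\infty)}$. Put $\Lambda(u)=u\tau(u)-\alpha(\tau(u))$, so that $\Lambda'=\tau>0$.

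For $g\in C^1(\R\setminus\{0\})$, write
\[
[g]=\sup_{t\ne0}\frac{|g(t)|+|tg'(t)|}{\min(|t|,|t|^{-3})}.
\]
We call a family $(g_\lambda)$ \emph{admissible with limit $g$} if $\sup_\lambda[g_\lambda]<\infty$ and $g_\lambda\to g$ in $C^1_{\mathrm{loc}}(\R\setminus\{0\})$, where $g$ is smooth on $\R\setminus\{0\}$ and $g(-t)=\overline{g(t)}$. To such a limit we attach the amplitude
\[
\beta(u)=e^{i\pi/4}\frac{g(\tau(u))}{\sqrt{a'(\tau(u))}}\qquad(u>a(0)).
\]
By \eqref{aprime}, $\beta$ is continuous and tends to $0$ at both ends of $(a(0),\infty)$. We extend $\beta$, and any product containing it, by zero to $\R$. Then
\begin{equation}\label{beta}
\|\beta\|_\infty=\sup_{t\neq0}\frac{|g(t)|}{\sqrt{|a'(t)|}},\qquad
\|\beta\|_1=\frac12\int_\R|g(t)|\sqrt{|a'(t)|}\dd t .
\end{equation}

\begin{lemma}\label{osc}
We have $\sqrt\lambda\,\|I_\lambda g\|_\infty\lesssim[g]$. Moreover, if $(g_\lambda)$ is admissible with limit $g$, then
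\begin{equation}\label{stationary}
\sqrt\lambda\,I_\lambda g_\lambda-2\sqrt{2\pi}\,\Re\bigl(\beta e^{-i\lambda\Lambda}\bigr)\longrightarrow0
\quad\text{in $L^\infty(\R)$ and in $L^1(\R)$}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with two estimates for functions with $[g]<\infty$. On the set $D_j=\{2^j\le|t|\le2^{j+1}\}$, the second derivative $\lambda a'$ of the phase has size $\lambda2^{-|j|}$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} therefore gives
\begin{equation}\label{supbound}
\sqrt\lambda\,\|I_\lambda g\|_\infty\lesssim\sum_{j\in\mathbb Z}2^{|j|/2}\sup_{D_j}\bigl(|g|+|tg'|\bigr).
\end{equation}
The $j$th term is $O(2^{-|j|/2}[g])$, which proves the first assertion.

The second estimate is
\begin{equation}\label{onebound}
\sqrt\lambda\,\|I_\lambda g\|_1\lesssim N,\qquad N=\sup_{t\ne0}\,(1+t^2)\bigl(|g(t)|+\lambda^{-1/2}|g'(t)|\bigr).
\end{equation}
Indeed, $\lambda\|I_\lambda g\|_1=2\pi\|ge^{i\lambda\alpha}\|_A$, where $\|h\|_A=\|\hat h\|_{L^1(\R)}$. This norm is invariant under modulations and affine changes of variable, and $\|h\|_A\lesssim\|h\|_2+\|h'\|_2$. Note that $g$ extends to a Lipschitz function on $\R$. Take $\eta\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\eta(s-k)=1$, and put $t_k=k/\sqrt\lambda$. The piece $\eta(\sqrt\lambda\,t-k)g(t)e^{i\lambda\alpha(t)}$ has the same $A$-norm as
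\[
s\longmapsto\eta(s)\,g\bigl(t_k+\tfrac s{\sqrt\lambda}\bigr)
\exp\Bigl(i\lambda\bigl(\alpha(t_k+\tfrac s{\sqrt\lambda})-\alpha(t_k)-a(t_k)\tfrac s{\sqrt\lambda}\bigr)\Bigr).
\]
Since $a'$ is bounded, this function and its derivative are $O(N/(1+t_k^2))$. Summing over $k$ gives $\|ge^{i\lambda\alpha}\|_A\lesssim\sqrt\lambda\,N$, which is \eqref{onebound}.

Suppose now that $g_\lambda=g\in C_c^\infty(\R\setminus\{0\})$. Choose a compact neighbourhood of $a(\supp g)$ in $(a(0),\infty)$. For $u$ in this neighbourhood, the stationary points $\pm\tau(u)$ are non-degenerate and give complex conjugate contributions. Stationary phase with a parameter \cite[Theorem 7.7.6]{Hormander} shows that the left side of \eqref{stationary} is $O(\lambda^{-1})$ there. For all other $u$ we have $\beta(u)=0$, and $|a(t)-u|\gtrsim1+|u|$ on $\supp g$. Two integrations by parts then give $I_\lambda g(u)=O(\lambda^{-2}(1+|u|)^{-2})$. Thus \eqref{stationary} holds in this case.

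In general, let $M=\sup_\lambda[g_\lambda]$. Choose even $\chi_n\in C_c^\infty(\R\setminus\{0\})$ with $0\le\chi_n\le1$, with $|t\chi_n'|$ bounded uniformly in $n$, and with $\chi_n=1$ on $\{2^{-n}\le|t|\le2^n\}$. The remainder $r_\lambda=g_\lambda-\chi_ng$ tends to $0$ in $C^1$ on that set, and $[r_\lambda]\lesssim M$. By \eqref{supbound} and \eqref{onebound},
\[
\limsup_{\lambda\to\infty}\sqrt\lambda\,\bigl(\|I_\lambda r_\lambda\|_\infty+\|I_\lambda r_\lambda\|_1\bigr)\lesssim M2^{-n/2}.
\]
By \eqref{beta}, the amplitude attached to $\chi_ng$ tends to $\beta$ in $L^1$ and in $L^\infty$. Letting $n\to\infty$ proves \eqref{stationary}.
\end{proof}

\subsection{An outer function}
Fix $p$, and hence $\theta$. Let $H(x,t)$ be the Poisson integral on $\Sigma$ with boundary values
\[
H(0,t)=\log(1-\theta)+\tfrac12\log\rho(t),\qquad H(1,t)=\log\theta+\tfrac12\log\rho(t).
\]
All derivatives of $\log\rho$ of positive order are bounded. Hence $\partial_t^kH$ is bounded and continuous on $\overline\Sigma$ for each $k\ge1$. Since $\partial_x^2H=-\partial_t^2H$ and $H(1,t)-H(0,t)$ is constant, $H$ is smooth on $\overline\Sigma$ and has bounded gradient. It is also even in $t$. So $H=\Re U$, where $U$ is holomorphic in $\Sigma$, smooth on $\overline\Sigma$, real on $(0,1)$, and has bounded derivative. Put
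\[
\Omega(z)=z^{1/2}(1-z)e^{U(z)} .
\]
By \eqref{aprime}, for $t\ne0$,
\begin{equation}\label{moduli}
|\Omega(it)|=(1-\theta)\sqrt{|a'(t)|},\qquad|(q\Omega)(1+it)|=\theta\sqrt{|a'(t)|}.
\end{equation}
Harmonic measure at $\theta$ has densities $\frac12\sin\pi\theta/(\cosh\pi t\mp\cos\pi\theta)$ on the left and right boundary lines. These have masses $1-\theta$ and $\theta$, and their sum is $P_\theta$. Therefore
\begin{equation}\label{omegatheta}
\Omega(\theta)=\theta^{\theta+\frac12}(1-\theta)^{2-\theta}\exp\Bigl(\frac12\int_\R P_\theta\log\rho\Bigr).
\end{equation}

We use two more functions, the second depending on $\eps>0$:
\[
B(z)=\frac{\sin\frac\pi2(z-\theta)}{\sin\frac\pi2(z+\theta)},\qquad
R_\eps(z)=\frac z{z+\eps}\cdot\frac{1-z}{1-z+\eps}\,e^{\eps z(z-1)} .
\]
The first maps $\Sigma$ conformally onto the unit disc with $B(\theta)=0$, and $B'$, $B''$ are bounded on $\overline\Sigma$. By conformal invariance of harmonic measure,
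\begin{equation}\label{arcs}
\int_\R|B'(it)|\dd t=2\pi(1-\theta),\qquad\int_\R|B'(1+it)|\dd t=2\pi\theta .
\end{equation}
The second satisfies $|R_\eps(x+it)|\le e^{-\eps t^2}$ on $\overline\Sigma$, and $R_\eps(\theta)\to1$ as $\eps\to0$. Finally, set
\begin{equation}\label{mu}
\mu=\frac{\sqrt{2\pi}}4\cdot\frac{B'(\theta)}{\Omega(\theta)}=\frac{\pi\sqrt{2\pi}}{8\,\Omega(\theta)\sin\pi\theta}.
\end{equation}
By \eqref{omegatheta}, the constant in Theorem \ref{main} is
\begin{equation}\label{Cp}
C_p=\sqrt2\,\sigma^{-\frac\theta2}(1-\theta)^{\frac{1-\theta}2}\mu .
\end{equation}

\section{Proof of the upper bound}\label{upper}

We first gain a factor $\lambda^{-1/2}$ over Lemma \ref{crude} inside the strip. We then show that $\|f\|_p$ is governed by the single number $m_f(\theta)$, and finally bound that number sharply.

Let $K$ be holomorphic in $\Sigma$ and continuous on $\overline\Sigma$, except for a simple pole at $z_0\in\Sigma$. Suppose that $K$ has Gaussian decay, and that $K(z)=O(|1-z|^2)$ near $1$. For $f\in\mathcal B_d$, Lemma \ref{crude} lets us apply the residue theorem to $m_fK$ on $\Sigma$. Using \eqref{reflect} and \eqref{pairing}, we get
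\begin{equation}\label{cauchy}
2\pi\,m_f(z_0)\Res_{z_0}K=\int_\R\phi_{\hat f}\,I_\lambda g^1_\lambda-\int_\R\phi_f\,I_\lambda g^0,
\end{equation}
where $g^0(t)=K(it)$ and $g^1_\lambda(t)=(q_\lambda K)(1-it)$.

\begin{lemma}\label{local}
The functions $\sqrt\lambda\,m_f$, with $f\in\mathcal B_d$ and $d\ge2$, are uniformly bounded on each compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
Take $K(z)=z(1-z)^2e^{z^2}/(z-z_0)$, with $z_0$ in the compact set. The residue is bounded away from zero. By \eqref{qbounds}, $[g^0]$ and $[g^1_\lambda]$ are bounded. The claim follows from \eqref{cauchy}, \eqref{norms} and the first part of Lemma \ref{osc}.
\end{proof}

\begin{lemma}\label{profile}
As $d\to\infty$, uniformly for $f\in\mathcal B_d$,
\[
\sqrt d\,\gamma_p^{-d}\|f\|_p=\frac{C_p}\mu\,\sqrt\lambda\,|m_f(\theta)|+o(1).
\]
\end{lemma}

\begin{proof}
Put $\psi_f(v)=e^{-\lambda S(\theta)-\lambda\theta u}\phi_f(u)$, where $u=-S'(\theta)+v/\sqrt\lambda$. By \eqref{norms} and the asymptotics of $V_\lambda$,
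\begin{equation}\label{psinorm}
\sqrt\lambda\,\gamma_p^{-d}\|f\|_p=(1+o(1))(2\pi)^{\theta/2}\|\psi_f\|_p .
\end{equation}
Let $c\in[-1,1]$ and let $\lambda$ be large. By \eqref{decay} and Lemma \ref{crude}, $F_f$ is integrable on the line $\Re z=\theta+c/\sqrt\lambda$. Fourier inversion on this line gives, with $w=c+is$,
\begin{equation}\label{inversion}
\psi_f(v)=\frac1{2\pi}\int_\R\sqrt\lambda\,m_f\bigl(\theta+\tfrac w{\sqrt\lambda}\bigr)e^{Q_\lambda(w)}e^{wv}\dd s,
\end{equation}
where $Q_\lambda(w)=\lambda\bigl(S(\theta+w/\sqrt\lambda)-S(\theta)\bigr)-\sqrt\lambda\,S'(\theta)w$.

Taylor's theorem and \eqref{decay} give $|e^{Q_\lambda(w)}|\lesssim(1+s^2/\lambda)^{-\kappa\lambda}$ for some $\kappa>0$ depending only on $\theta$. The right side decreases with $\lambda$, so it is $O((1+s^2)^{-2})$ once $\kappa\lambda\ge2$. We also have
\[
\sqrt\lambda\,\bigl|m_f\bigl(\theta+\tfrac w{\sqrt\lambda}\bigr)\bigr|\lesssim1+|s|,
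\]
by Lemma \ref{local} when $|s|\le\sqrt\lambda$ and by Lemma \ref{crude} otherwise. Taking $c=\pm1$ in \eqref{inversion}, we obtain $|\psi_f(v)|\lesssim e^{-|v|}$.

Now take $c=0$. For fixed $s$ we have $Q_\lambda(is)\to-\sigma s^2/2$. Lemma \ref{local} and Cauchy's estimate show that $\sqrt\lambda\,(m_f(\theta+is/\sqrt\lambda)-m_f(\theta))\to0$ uniformly in $f$. By dominated convergence,
\[
\psi_f(v)-\sqrt\lambda\,m_f(\theta)\,\frac{e^{-v^2/(2\sigma)}}{\sqrt{2\pi\sigma}}\longrightarrow0
\]
uniformly in $v$ and $f$. Both terms are $O(e^{-|v|})$, so the convergence also holds in $L^p(\R)$, uniformly in $f$. The Gaussian density here has $L^p$ norm $(2\pi\sigma)^{-\theta/2}(1-\theta)^{(1-\theta)/2}$. The lemma now follows from \eqref{psinorm} and \eqref{Cp}.
\end{proof}

Theorem \ref{main} is thus equivalent to the statement
\begin{equation}\label{goal}
\lim_{d\to\infty}\ \sup_{f\in\mathcal B_d}\sqrt\lambda\,|m_f(\theta)|=\mu .
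\end{equation}
By \eqref{cauchy} and \eqref{stationary}, we must estimate the correlation of $\phi_f$ with $e^{\pm i\lambda\Lambda}$. The next lemma shows that $\phi_f$ cannot correlate with the higher powers of this oscillation.

\begin{lemma}\label{harmonics}
Let $n$ be an integer with $|n|\ge2$. Let $b$ be continuous on $(a(0),\infty)$ and tend to $0$ at both ends. Then, uniformly for $f\in\mathcal B_d$,
\[
\int_{a(0)}^\infty\phi_f(u)\,b(u)\,e^{-in\lambda\Lambda(u)}\dd u\longrightarrow0\qquad(d\to\infty).
\]
\end{lemma}

\begin{proof}
Since $\|\phi_f\|_1\le1$, we may assume that $b$ is smooth and compactly supported. We have $a(n\tau(u))>a(\tau(u))=u$. By a partition of unity, we may therefore assume that $b$ is supported in an interval $J=[u_1,u_2]\subset(a(0),\infty)$ on which $a(n\tau(u))>u_2$. Choose $\delta>0$ and $\chi\in C_c^\infty(\R)$ such that $\chi=1$ near $n\tau(J)$ and $a\ge u_2+2\delta$ on $\supp\chi$. Put
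\[
E(z)=\int_Jb(u)e^{-in\lambda\Lambda(u)+\lambda zu}\dd u .
\]
By Fourier inversion, the integral in the lemma equals
\[
\frac\lambda{2\pi}\int_\R F_f(it)E(it)\dd t .
\]
We split it by writing $1=(1-\chi(t))+\chi(t)$.

If $t\in\supp(1-\chi)$, then $|t-n\tau(u)|\gtrsim1+|t|$ on $J$. Two integrations by parts give $|E(it)|\lesssim\lambda^{-2}(1+|t|)^{-2}$. As $|F_f(it)|\le1$, the first part is $O(\lambda^{-1})$.

For the second part we move into the strip. By \eqref{axis}, there is $x_0\in(0,\frac12]$ such that $\Re S(x+it)\le-x(u_2+\delta)$ for $0\le x\le x_0$ and $t\in\supp\chi$. Lemma \ref{crude} and the bound $|E(x+it)|\lesssim e^{\lambda xu_2}$ show that $|(F_fE)(x+it)|\lesssim e^{-\lambda\delta x}$ on this set. Let
\[
\Phi(x)=\int_\R(F_fE)(x+it)\chi(t)\dd t .
\]
By the Cauchy--Riemann equations and integration by parts, differentiating $\Phi$ amounts to replacing $\chi$ by $i\chi'$. So $\Phi$, $\Phi'$ and $\Phi''$ are $O(e^{-\lambda\delta x})$ on $(0,x_0]$. Since $\Phi$ is continuous at $0$,
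\[
\Phi(0)=\Phi(x_0)-x_0\Phi'(x_0)+\int_0^{x_0}x\Phi''(x)\dd x=O(\lambda^{-2}).
\]
The second part is therefore also $O(\lambda^{-1})$.
\end{proof}

\begin{lemma}\label{sharp}
If $(g_\lambda)$ is admissible with limit $g$, then
\[
\limsup_{d\to\infty}\ \sup_{f\in\mathcal B_d}\sqrt\lambda\,\Bigl|\int_\R\phi_f\,I_\lambda g_\lambda\Bigr|
\le\frac\pi2\sqrt{2\pi}\,\sup_{t\ne0}\frac{|g(t)|}{\sqrt{|a'(t)|}} .
\]
\end{lemma}

\begin{proof}
The Fej\'er means of the square wave $\sgn\cos y$ satisfy $|T_N|\le1$ and have the form
\[
T_N(y)=\frac4\pi\Bigl(1-\frac1N\Bigr)\cos y+\sum_{2\le|n|<N}c_{n,N}e^{iny}.
\]
Since $\|\phi_f\|_1\le1$,
\[
\Bigl|\int_\R\phi_f\,|\beta|\,T_N(\arg\beta-\lambda\Lambda)\Bigr|\le\|\beta\|_\infty .
\]
Each function $|\beta|e^{in\arg\beta}$, taken to be $0$ where $\beta=0$, satisfies the hypotheses of Lemma \ref{harmonics}. So for fixed $N$ the terms with $|n|\ge2$ tend to zero uniformly in $f$. Letting $d\to\infty$ and then $N\to\infty$ gives
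\[
\limsup_{d\to\infty}\ \sup_{f\in\mathcal B_d}\Bigl|\int_\R\phi_f\,\Re\bigl(\beta e^{-i\lambda\Lambda}\bigr)\Bigr|\le\frac\pi4\|\beta\|_\infty .
\]
Combine this with the uniform convergence in \eqref{stationary} and with \eqref{beta}.
\end{proof}

We now apply \eqref{cauchy} with $z_0=\theta$ and $K=R_\eps\Omega/B$. The residue is $R_\eps(\theta)\Omega(\theta)/B'(\theta)$. On $\partial\Sigma$, the function $K$ is $z^{3/2}(1-z)^2$ times a smooth function which, with its derivative, has Gaussian decay. Also $K(\bar z)=\overline{K(z)}$. By \eqref{qbounds}, the constant family $g^0$ and the family $g^1_\lambda$ are therefore admissible, the latter with limit $g^1(t)=(qK)(1-it)$. Since $|R_\eps|\le1=|B|$ on $\partial\Sigma$, \eqref{moduli} gives
\[
|g^0|\le(1-\theta)\sqrt{|a'|},\qquad|g^1|\le\theta\sqrt{|a'|}.
\]
Applying Lemma \ref{sharp} to $f$ and to $\hat f$, which also lies in $\mathcal B_d$, we find
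\[
\frac{2\pi R_\eps(\theta)\Omega(\theta)}{B'(\theta)}\,\limsup_{d\to\infty}\ \sup_{f\in\mathcal B_d}\sqrt\lambda\,|m_f(\theta)|\le\frac\pi2\sqrt{2\pi}.
\]
Letting $\eps\to0$ and comparing with \eqref{mu}, we see that the limit superior is at most $\mu$. This is the upper bound in \eqref{goal}.

\section{Proof of the lower bound}\label{lower}

We prescribe $m_f$ and recover $f$ from it. Fix $\eps>0$, and define
\[
h(z)=\frac{R_\eps(z)^2B'(z)}{\Omega(z)},\qquad\tilde h_\lambda(z)=q_\lambda(z)\,h(1-z).
\]
The function $h$ is $z^{3/2}(1-z)$ times a smooth function on $\overline\Sigma$ which, with its derivative, has Gaussian decay. By \eqref{qbounds}, both $h$ and $\tilde h_\lambda$ are holomorphic in $\Sigma$ and continuous on $\overline\Sigma$, with Gaussian decay. Both are real on $(0,1)$. Moreover,
\[
g(t)=h(-it)\qquad\text{and}\qquad\tilde g_\lambda(t)=\tilde h_\lambda(-it)
\]
are admissible families, the second with limit $\tilde g(t)=(h/q)(1+it)$.

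Let
\[
\phi(u)=\frac\lambda{2\pi}\int_\R h(x+it)\,e^{\lambda S(x+it)+\lambda(x+it)u}\dd t .
\]
This function is real, and by Cauchy's theorem it is independent of $x\in[0,1]$. Taking $x=1$ shows that $e^{-\lambda u}\phi(u)$ is bounded. Taking $x=0$ gives $\phi=\frac\lambda{2\pi}I_\lambda g$, which is integrable by \eqref{onebound}. Hence $\phi=\phi_f$ for a real, bounded, integrable radial function $f$. Fourier inversion on each vertical line shows that $m_f=h$ in $\Sigma$.

In the same way $\tilde h_\lambda$ produces a real, bounded, integrable radial function $\tilde f$, with $m_{\tilde f}=\tilde h_\lambda$ and $\phi_{\tilde f}=\frac\lambda{2\pi}I_\lambda\tilde g_\lambda$. Since $q_\lambda(z)\tilde h_\lambda(1-z)=h(z)$, Lemma \ref{fe} gives $\tilde f=\hat f$. In particular, $f\in\mathcal H^d_{\rad}$.

It remains to estimate the two $L^1$ norms. Let $\beta$ be the amplitude attached to $g$ or to $\tilde g$. By \eqref{moduli},
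\[
|g(t)|\sqrt{|a'(t)|}\le\frac{|B'(-it)|}{1-\theta},\qquad|\tilde g(t)|\sqrt{|a'(t)|}\le\frac{|B'(1+it)|}{\theta}.
\]
So in both cases $\|\beta\|_1\le\pi$, by \eqref{beta} and \eqref{arcs}. Next,
\[
\bigl\|\Re\bigl(\beta e^{-i\lambda\Lambda}\bigr)\bigr\|_1=\int_\R|\beta|\,\bigl|\cos(\arg\beta-\lambda\Lambda)\bigr|\longrightarrow\frac2\pi\|\beta\|_1\le2 .
\]
To see the convergence, expand $|\cos|$ in its uniformly convergent Fourier series, whose constant term is $2/\pi$. Each other term tends to zero by the Riemann--Lebesgue lemma in the variable $\Lambda(u)$. The $L^1$ convergence in \eqref{stationary} now gives
\[
\max\bigl(\|f\|_1,\|\hat f\|_1\bigr)\le\frac{\sqrt\lambda}{2\pi}\bigl(4\sqrt{2\pi}+o(1)\bigr)=\Bigl(\frac4{\sqrt{2\pi}}+o(1)\Bigr)\sqrt\lambda .
\]
Dividing $f$ by this maximum produces an element of $\mathcal B_d$. Consequently
\[
\liminf_{d\to\infty}\ \sup_{f\in\mathcal B_d}\sqrt\lambda\,|m_f(\theta)|\ge\frac{\sqrt{2\pi}}4\,h(\theta)=R_\eps(\theta)^2\mu .
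\]
Letting $\eps\to0$ completes the proof of \eqref{goal}, and hence of Theorems \ref{main} and \ref{two}. \qed

\section{Definite sets and non-radial functions}\label{last}

\begin{proof}[Proof of Corollary \ref{definite}]
For the lower bound we insert Theorem \ref{main} into the H\"older argument of \cite[Section 1]{E2}. Let $f\in\mathcal H^d_{\rad}$ be non-zero, with $\hat f=\pm f$ and $f(0)=0$. Then $\int f=0$, so
\[
\tfrac12\|f\|_1=\int_{\{f\le0\}}|f|\le|\{f\le0\}|^\theta\,\|f\|_p\le|\{f\le0\}|^\theta\,W_d(p)\|f\|_1 .
\]
For each $p$, it follows that
\[
\liminf_{d\to\infty}\mathcal M^{\rad}_\pm(d)^{1/d}\ge\gamma_p^{-1/\theta}=\exp\Bigl(\frac12-\frac{S(\theta)}{2\theta}\Bigr).
\]
Since $S(0)=0$ and $S'(0)=\log(\pi/2)$, the right side tends to $\sqrt{2e/\pi}$ as $p\to1$.

The upper bound follows from known results. Xu \cite[Corollary 2]{Xu} shows that for every $r>\mathbf A_\pm(d)$ there is a real radial Schwartz function $f$ with $\hat f=\pm f$, $f(0)=0$, and $f>0$ on $\{|x|\ge r\}$. Thus $\mathcal M_\pm^{\rad}(d)$ is at most the volume of a ball of radius $\mathbf A_\pm(d)$. By \eqref{sign} and Stirling's formula, the $d$th root of this volume tends to $\sqrt{2e/\pi}$.
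\end{proof}

\begin{proof}[Proof of Proposition \ref{angular}]
We may assume $\|f\|_1=\|\hat f\|_1=1$. Since $f$ and $\hat f$ are real, $f$ is even, and only even degrees occur. Let $Y$ be a real spherical harmonic of degree $2j$ with $|Y|\le1$. Put
\[
f_Y(x)=\int_{S^{d-1}}f(|x|\omega)Y(\omega)\dd\omega,
\]
where $\mathrm d\omega$ has total mass $1$. Then $f_Y$ and $(\hat f)_Y$ are bounded and radial, with $L^1$ norms at most $1$. Hecke's identity \cite[Chapter IV, Theorem 3.4]{SW} gives, for $s>0$,
\[
\int f_Y(x)|x|^{2j}e^{-\pi s|x|^2}\dd x=(-1)^js^{-\lambda-2j}\int(\hat f)_Y(\xi)|\xi|^{2j}e^{-\pi|\xi|^2/s}\dd\xi .
\]
Integrating against $s^{\lambda z+j-1}\dd s$, as in Lemma \ref{fe}, we obtain
\[
m_{f_Y}(z)=(-1)^jq_\lambda(z)\,m_{(\hat f)_Y}(1-z)\prod_{k=0}^{j-1}\frac{\lambda(1-z)+k}{\lambda z+k}.
\]
The product has modulus at most $1$ when $\frac12\le\Re z\le1$. So the proof of Lemma \ref{crude} applies unchanged, and $|m_{f_Y}(\frac12+it)|$ is bounded by an absolute constant. By \eqref{norms}, Plancherel's theorem and \eqref{decay},
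\[
\|f_Y\|_2^2=\frac\lambda{2\pi V_\lambda}\int_\R\bigl|F_{f_Y}(\tfrac12+it)\bigr|^2\dd t
\lesssim\gamma^d\sqrt\lambda\int_\R(1+t^2)^{-(\frac12-\frac1\pi)\lambda}\dd t\lesssim\gamma^d .
\]
The last step uses $\lambda\ge3$ and $3(\frac12-\frac1\pi)>\frac12$.

Finally, choose a real orthonormal basis of the spherical harmonics of each even degree up to $\ell$. Together these bases have $N\le\binom{d+\ell}\ell$ elements, and by the addition theorem each element satisfies $|Y|^2\le N$. Hence $\|\Pi_\ell f\|_2^2=\sum_Y\|f_Y\|_2^2\lesssim N^2\gamma^d$. If $\ell=o(d)$, then $N=e^{o(d)}$, and radial functions show that the rate $\gamma$ is attained.
\end{proof}

\end{document}
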